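\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nri}{n\rightarrow\infty}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\barc}{\overline{\bbC}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator*{\wlim}{w-lim}

\title[Ratio Asymptotics and Capacity]{Ratio Asymptotics, Capacity, and Weak Convergence to the Equilibrium Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

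\begin{document}
\maketitle

\begin{abstract}
We characterize the compactly supported measures in the plane whose orthonormal polynomials exhibit ratio asymptotics with a nonzero limit. This happens exactly when the polynomial convex hull $K$ of the essential support is a continuum and the ratio of consecutive leading coefficients tends to the capacity of $K$. The limit is then given by the exterior conformal map of $K$, and the measures $|\varphi_n|^2d\mu$ converge weakly to the equilibrium measure of $K$. Every continuum with connected complement occurs. As an application, the Bergman polynomials of every bounded domain exhibit ratio asymptotics. We also treat the monic polynomials, for which weak convergence can fail.
\end{abstract}

\section{Introduction}\label{intro}

Throughout, $\mu$ is a finite Borel measure on $\bbC$ whose support $S$ is compact and infinite. Its orthonormal polynomials are $\varphi_n(z)=\kappa_nz^n+\cdots$, with $\kappa_n>0$, and its monic orthogonal polynomials are $\Phi_n=\kappa_n^{-1}\varphi_n$. Let $\mcm$ be multiplication by $z$ on $L^2(\mu)$, and put
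\[
M_{jk}=\langle z\varphi_k,\varphi_j\rangle\quad(j,k\geq0),\qquad a_n=M_{n,n-1}=\frac{\kappa_{n-1}}{\kappa_n}.
\]
The Hessenberg matrix $M$ represents the \textit{Bergman shift operator}. One speaks of \textit{ratio asymptotics} when $\varphi_n/\varphi_{n+1}$ or $\Phi_n/\Phi_{n+1}$ converges near infinity. The weak limit points of the probability measures $|\varphi_n|^2d\mu$ are called \textit{weak asymptotic measures}.

The relation between these notions is well understood on the real line, by work of Simon \cite{SimonWeak}, and on the unit circle, by work of Khrushchev \cite{Kr}. For general measures, the basic result is the following.

\begin{theorem}[Simanek {\cite[Theorem 1.2]{SimHess}}]\label{old}
The ratios $\Phi_n/\Phi_{n+1}$ converge near infinity if and only if $\kappa_{n-j}\kappa_n^{-1}M_{n-j,n}$ converges as $\nri$ for each $j\geq0$. In that case the moments $\int z^j|\varphi_n|^2d\mu$ converge for each $j\geq0$.
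\end{theorem}

Periodic and relative versions appear in \cite{SimLem,SimRel}. Theorem \ref{old} leaves three questions open. First, a measure in the plane is not determined by its integrals against $z^j$, so one can ask whether $|\varphi_n|^2d\mu$ itself converges. Second, one can ask which limit functions occur and what they say about $S$. Third, the criterion involves every diagonal of $M$, and one would like a simpler one. We will answer all three.

We need some notation. The \textit{essential support} $S'$ is the set of accumulation points of $S$. Its polynomial convex hull, which is the complement of the unbounded component of $\bbC\setminus S'$, is denoted by $K_\mu$. A \textit{full continuum} is a connected compact set with more than one point and with connected complement. For such a set $K$, let
\[
\psi_K(w)=b_{-1}w+b_0+\frac{b_1}{w}+\cdots,\qquad b_{-1}=\cp(K)>0,
\]
be the conformal map of $\{|w|>1\}$ onto $\bbC\setminus K$, and let $\phi_K$ be its inverse. The equilibrium measure $\omega_K$ is the image of $d\theta/2\pi$ under the boundary values of $\psi_K$, and its support is $\partial K$. Here is our main result.

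\begin{theorem}\label{main}
The following statements are equivalent:
\begin{enumerate}[\upshape(a)]
\item The ratios $\varphi_n/\varphi_{n+1}$ converge near infinity to a function that is not identically zero.
\item For each $j\geq-1$ the limit $\lim_{\nri}M_{n-j,n}$ exists, and the limit for $j=-1$ is not zero.
\item There is a full continuum $K\supseteq S'$ with $\liminf_{\nri}a_n\geq\cp(K)$.
\item The set $K_\mu$ is a full continuum and $\lim_{\nri}a_n=\cp(K_\mu)$.
\end{enumerate}
When they hold, the set $K$ in {\upshape(c)} equals $K_\mu$, we have $M_{n-j,n}\to b_j$, and
\[
\lim_{\nri}\frac{\varphi_n(z)}{\varphi_{n+1}(z)}=\frac{1}{\phi_K(z)},\qquad\qquad
\wlim_{\nri}|\varphi_n|^2d\mu=d\omega_K.
\]
The first limit is locally uniform on $\barc\setminus(K\cup S)$.
\end{theorem}

\noindent\textit{Remark.} Nothing is assumed about $\partial K$. It may have positive area or fail to be locally connected.

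\vspace{2mm}

The equivalence of (a) and (b), and the fact that the limits in (b) are the Laurent coefficients of the local inverse of $\lim\varphi_{n+1}/\varphi_n$, are due to Simanek \cite{SimHess}. The rest was known in special cases. That (c) implies (a) for measures on the closed unit disk is proved in \cite{SimaRat}, and related results for lemniscates are in \cite{SimLem}. For Jacobi matrices with $a_n\equiv1$ and $K=[-2,2]$, this implication is a theorem of Damanik, Hundertmark, Killip, and Simon \cite{DHKS}. The assertion that (b) forces $S'\subseteq K$ is a planar form of the Blumenthal--Weyl theorem. In \cite{EGST} the limits in (b) are identified with the $b_j$ for regular measures on a Jordan arc, assuming that $M$ is uniformly asymptotically Toeplitz. Weak convergence to $\omega_K$ is deduced from ratio asymptotics in \cite{SimHess} under the additional hypotheses that $K$ is a closed Jordan region, that the limit is $1/\phi_K$, and that all weak asymptotic measures are carried by $\partial K$.

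Our second result has exactly the hypothesis of Theorem \ref{old}, so $a_n$ need not converge. When $K=\{c\}$ we set $\omega_K=\delta_c$.

\begin{theorem}\label{monic}
Suppose that $\Phi_n/\Phi_{n+1}$ converges near infinity. Put $a=\limsup_{\nri}a_n$ and $K=K_\mu$.
\begin{enumerate}[\upshape(i)]
\item The set $K$ is connected and $\cp(K)=a$.
\item The ratios converge locally uniformly on $\barc\setminus(K\cup S)$. The limit is $1/(a\phi_K)$ if $a>0$, and it is $1/(z-c)$ if $K=\{c\}$.
\item The measure $\omega_K$ is a weak asymptotic measure. Any other weak asymptotic measure $\nu$ is supported on $K$, charges the interior of $K$, and satisfies $\int|z|^2d\nu<\int|z|^2d\omega_K$.
\item The measures $|\varphi_n|^2d\mu$ converge weakly if and only if the numbers $\int|z|^2|\varphi_n|^2d\mu$ converge. This is so if $a_n$ converges, or if $S'\subseteq\partial K$.
\end{enumerate}
\end{theorem}

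\noindent\textit{Remark.} The example in Section \ref{example} shows that weak convergence can fail here. It is therefore necessary that the last part of Theorem \ref{old} be stated for moments only.

\vspace{2mm}

The next theorem completes the classification of the limit functions.

\begin{theorem}\label{every}
For every full continuum $K$ there is a measure $\mu$ with $K_\mu=K$ that satisfies the conditions of Theorem \ref{main}. Hence the nonzero limits of $\varphi_n/\varphi_{n+1}$ are precisely the functions $1/\phi_K$.
\end{theorem}

The measure we construct has mass points outside $K$. We do not know if they can always be avoided. They can when $K$ is the hull of the closure of a domain, by the following application of condition (c).

\begin{corollary}\label{bergman}
Let $G$ be a bounded connected open set and let $K$ be the polynomial convex hull of $\overline G$. If $S'\subseteq K$ and $\varphi_n\to0$ locally uniformly in $G$, then $K_\mu=K$ and all the conclusions of Theorem \ref{main} hold. In particular, they hold for area measure on $G$.
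\end{corollary}

The earlier results on Bergman polynomials that we know of all restrict the boundary. Piecewise analytic Jordan curves without cusps are treated in \cite{Corners,Shift,SimHess}. Beckermann and Stylianopoulos \cite{BS} treat quasicircles for which the columns of the Grunsky matrix tend to zero in norm. The papers \cite{BS,Shift,Corners} also give rates of convergence, which we do not.

Finally, our method applies when $a_n$ approaches the capacity only in geometric mean, that is, when $\mu$ is regular in the sense of Stahl and Totik.

\begin{theorem}\label{regular}
Suppose that $K=K_\mu$ is a full continuum and $\kappa_n^{-1/n}\to\cp(K)$. Then $\varphi_{n-1}/\varphi_n\to1/\phi_K$ uniformly near infinity as $\nri$ through a set of density one.
\end{theorem}

This was known for the disk and the interval \cite{SimaRat,CNClass}. An example in \cite{SimaRat} shows that the exceptional set cannot be omitted.

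Theorems \ref{main}, \ref{monic}, and \ref{regular} are proved in Section \ref{proofs}. Section \ref{regions} contains the proof of Corollary \ref{bergman}. Section \ref{mass} contains the proof of Theorem \ref{every} and the example mentioned above.

\section{Proof of the Main Theorems}\label{proofs}

We first record three known facts. Let $\pi_n$ be the orthogonal projection of $L^2(\mu)$ onto the polynomials of degree less than $n$. By Cramer's rule, $\Phi_{n-1}/\Phi_n$ is a diagonal entry of the resolvent of $\pi_n\mcm\pi_n$ (see \cite[Section 2]{SimHess}). The Neumann series gives
\begin{equation}\label{normal}
\left|\frac{z\Phi_{n-1}(z)}{\Phi_n(z)}-1\right|\leq\frac12,\qquad|z|\geq3\|\mcm\|.
\end{equation}
By Vitali's theorem, pointwise ratio asymptotics near infinity are therefore uniform near infinity.

Next, for $z\notin S$ put $R_{jk}(z)=\langle(z-\mcm)^{-1}\varphi_k,\varphi_j\rangle$. Since $\varphi_j$ is orthogonal to the difference quotient of $\varphi_k$ when $k\leq j$, we have Saff's formula \cite{Saff}:
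\begin{equation}\label{saff}
R_{jk}(z)=\varphi_k(z)\int\frac{\overline{\varphi_j(\zeta)}}{z-\zeta}\,d\mu(\zeta),\qquad k\leq j.
\end{equation}

Lastly, Bessel's inequality shows that $\varphi_n(x)\to0$ at each mass point $x$. A compact set disjoint from $S'$ meets $S$ in finitely many mass points. Hence, for fixed $j$ and $k$,
\begin{equation}\label{carried}
\text{every weak limit point of }\varphi_{n+k}\overline{\varphi_{n+j}}\,d\mu\text{ is supported on }S'.
\end{equation}

\subsection{From Ratio Asymptotics to the Support}

In this subsection we assume that $\Phi_{n+1}/\Phi_n\to\chi$ near infinity, and we write $a=\limsup a_n$. The function $\chi(z)=z+O(1)$ has an inverse near infinity,
\[
g(w)=w+c_0+\frac{c_1}{w}+\cdots.
\]
For a polynomial $p$, define $\hat p(k)$ by $p(g(w))=\sum_k\hat p(k)w^k$. Expand
\[
p\,\Phi_n=\sum_k\gamma_{k,n}\Phi_{n+k},\qquad\gamma_{k,n}=\frac{\kappa_{n+k}}{\kappa_n}\langle p\varphi_n,\varphi_{n+k}\rangle,
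\]
and divide by $\Phi_n$. The function $\Phi_{n+k}/\Phi_n=z^k(1+O(1/z))$ converges to $\chi^k$ uniformly on large circles. Comparing Laurent coefficients one at a time, from the highest down, we find
\begin{equation}\label{entries}
\lim_{\nri}\frac{\kappa_{n+k}}{\kappa_n}\langle p\varphi_n,\varphi_{n+k}\rangle=\hat p(k),\qquad k\in\bbZ.
\end{equation}
This is in essence the calculation behind Theorem \ref{old}. We now combine it with the normality of $\mcm$.

\begin{lemma}\label{univalent}
The function $g$ extends to a univalent function on $\{|w|>a\}$. If $a=0$, then $g(w)=w+c_0$.
\end{lemma}

\begin{proof}
Regard $p$ as a multiplication operator on $L^2(\mu)$. Then $\|p\pi_n\|_{\HS}=\|\bar p\pi_n\|_{\HS}=\|\pi_np\|_{\HS}$. Subtracting $\|\pi_np\pi_n\|^2_{\HS}$ from the squares gives
\begin{equation}\label{corner}
\|\pi_np(1-\pi_n)\|_{\HS}=\|(1-\pi_n)p\pi_n\|_{\HS}.
\end{equation}
(Trace identities of this kind are standard for hyponormal operators; see \cite{BerSh}, and \cite{Talk} for such operators in the present setting.) It follows that
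\[
\sum_{j<n\leq l}|\langle p\varphi_l,\varphi_j\rangle|^2\leq\sum_{j<n\leq l}|\langle p\varphi_j,\varphi_l\rangle|^2.
\]
There are $k$ terms with $l-j=k$ on each side once $n\geq k$, and the terms on the right vanish for $k>\deg p$. If $r>a$, then $a_n<r$ for large $n$. Thus (\ref{entries}) and Fatou's lemma give
\begin{equation}\label{area}
\sum_{k\geq1}k|\hat p(-k)|^2r^{-2k}\leq\sum_{k\geq1}k|\hat p(k)|^2r^{2k}.
\end{equation}
The Grunsky coefficients $\beta_{ml}$ and the Faber polynomials $F_m$ of $g$ satisfy
\begin{equation}\label{faber}
\begin{aligned}
g(w)-g(v)&=(w-v)\exp\Big(-\sum_{m,l\geq1}\beta_{ml}v^{-m}w^{-l}\Big),\\
F_m(g(w))&=w^m+m\sum_{l\geq1}\beta_{ml}w^{-l}
\end{aligned}
\end{equation}
near infinity, and $\beta_{1l}=c_l$ (see \cite[Chapter 3]{Pom}). Taking $p=F_m$ in (\ref{area}) and letting $r\downarrow a$ shows that $|\beta_{ml}|\leq a^{m+l}$. So $g$ is analytic for $|w|>a$, and the first identity in (\ref{faber}) holds for $|w|,|v|>a$. Both claims follow.
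\end{proof}

For $r\geq a$, let $K_r$ be the complement of $g(\{|w|>r\})$. Then $K_a=\bigcap_{r>a}K_r$ is a full continuum with $\psi_{K_a}(w)=g(aw)$ if $a>0$, and $K_a=\{c_0\}$ if $a=0$.

\begin{lemma}\label{weyl}
We have $S'\subseteq K_a$.
\end{lemma}

\begin{proof}
Fix $a<s<r$ and put $e_n=r^{-n}\Phi_n$. These polynomials are orthogonal and bounded in $L^2(\mu)$. So the Hilbert space $\mathcal H$ that has them as an orthonormal basis embeds continuously in $L^2(\mu)$. With $\gamma_{k,n}$ taken for $p(z)=z$, we have
\[
ze_n=re_{n+1}+\sum_{j=0}^nr^{-j}\gamma_{-j,n}\,e_{n-j}.
\]
Here $|\gamma_{-j,n}|\leq\|\mcm\|\,a_n\cdots a_{n-j+1}\leq Cs^j$, with $C$ independent of $j$ and $n$, and $\gamma_{-j,n}\to c_j$. The matrix $T$ of multiplication by $z$ on $\mathcal H$ is therefore the norm convergent sum of its diagonals. It differs by a compact operator from the Toeplitz operator with continuous symbol $g(re^{i\theta})$. Hence $\lambda-T$ is Fredholm for all $\lambda$ in the connected set $\bbC\setminus K_r$. It is invertible for large $\lambda$, so by the analytic Fredholm theorem the spectrum of $T$ has no accumulation point outside $K_r$.

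Let $D$ be a disk whose closure misses the spectrum of $T$. For $\lambda\in D$, the function $u=(\lambda-T)^{-1}1$ satisfies $(\lambda-z)u=1$ in $L^2(\mu)$. Thus $\int|\lambda-z|^{-2}d\mu(z)$ is bounded for $\lambda\in D$. Integrate over $D$ with respect to area measure $dA$. Since $\int_D|\lambda-z|^{-2}dA(\lambda)=\infty$ for $z\in D$, we get $\mu(D)=0$. So $S$ lies in the spectrum of $T$, and $S'\subseteq K_r$ for every $r>a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monic}]
Write $K=K_a$; we will see that this is $K_\mu$. By (\ref{carried}) and Lemma \ref{weyl}, every weak asymptotic measure $\nu$ is supported on $S'\subseteq K$. If $a=0$, this proves (i), (iii), and (iv).

Suppose $a>0$. By (\ref{entries}) with $k=0$,
\begin{equation}\label{moments}
\int p\,d\nu=\hat p(0)=\int p\,d\omega_K
\end{equation}
for every polynomial $p$. Since $\bbC\setminus K$ is connected, the Walsh--Lebesgue theorem \cite[Chapter II]{Gam} says that every continuous real function $u$ on $\partial K$ is a uniform limit of real parts of polynomials. So $u$ has a continuous extension $\tilde u$ to $K$ that is harmonic in the interior, and $\int\tilde u\,d\nu=\int u\,d\omega_K$. If $\nu$ does not charge the interior of $K$, this gives $\nu=\omega_K$. If it does, take $u=|z|^2$. Then $\tilde u>|z|^2$ in the interior by strict subharmonicity, so $\int|z|^2d\nu<\int|z|^2d\omega_K$.

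Now let $\nri$ along any subsequence on which $a_{n+1}\to a$. By (\ref{entries}) and Fatou's lemma,
\begin{align*}
\liminf\int|z|^2|\varphi_n|^2d\mu&=\liminf\Big(a_{n+1}^2+\sum_{j=0}^n|M_{n-j,n}|^2\Big)\\
&\geq a^2+\sum_{j\geq0}|c_j|^2a^{-2j}=\int|z|^2d\omega_K.
\end{align*}
Hence $|\varphi_n|^2d\mu\to\omega_K$ along this subsequence. In particular $\partial K=\supp\omega_K\subseteq S'\subseteq K$, so $K=K_\mu$. This proves (i), (iii), and (iv).

For (ii) we allow any $a\geq0$. The set $U=\bbC\setminus(K\cup S)$ is a domain with a discrete subset removed, so it is connected. The functions $R_{nn}$ are locally bounded on $U$. Near infinity they converge to $\int(z-\zeta)^{-1}d\omega_K(\zeta)=\chi'(z)/\chi(z)$, because the moments converge. By Vitali's theorem they converge locally uniformly on $U$ to $\chi'/\chi$, which has no zeros there. By (\ref{saff}),
\[
\frac{\Phi_{n-1}}{\Phi_n}=\frac{R_{n,n-1}}{a_nR_{nn}}.
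\]
With $p(z)=z$, both sides of (\ref{corner}) equal $a_n$, so $\|[\mcm,\pi_n]\|\leq a_n$. Therefore
\[
|R_{n,n-1}(z)|\leq\big\|[(z-\mcm)^{-1},\pi_n]\big\|\leq a_n\dist(z,S)^{-2}.
\]
Thus $\Phi_{n-1}/\Phi_n$ is bounded on each compact subset of $U$, uniformly for large $n$. A second use of Vitali's theorem gives (ii).
\end{proof}

\subsection{From the Support to Ratio Asymptotics}

In this subsection, $K$ is any full continuum that contains $S'$. After scaling we may assume that $\cp(K)=1$, and we write $\psi=\psi_K$. Fix $L\geq1$ with $K\cup S\subseteq\{|z|\leq L\}$.

We will use right limits, as in \cite{SimRel}, but of measures rather than of matrix entries. Let $X$ be the set of arrays $\nu=(\nu_{jk})_{j,k\in\bbZ}$ of complex measures on $\{|z|\leq L\}$, each of total variation at most one. With entrywise weak convergence, $X$ is compact and metrizable. Define $\nu^{(n)}\in X$ by
\[
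d\nu^{(n)}_{jk}=\varphi_{n+k}\overline{\varphi_{n+j}}\,d\mu,
\]
where $\varphi_m=0$ for $m<0$. Let $X_\infty$ be the compact set of subsequential limits of $\nu^{(n)}$. For $\nu\in X_\infty$, put
\[
\mcc_{jk}(z)=\int\frac{d\nu_{jk}(\zeta)}{z-\zeta},\qquad\alpha_j=\int\zeta\,d\nu_{j,j-1}(\zeta),\qquad\rho=\frac{\mcc_{0,-1}}{\mcc_{00}}.
\]
The function $\rho$ is defined for $|z|\geq3L$, where $|z\mcc_{00}-1|\leq1/2$. If $\nu^{(n)}\to\nu$ along a subsequence, then along that subsequence $a_{n+j}\to\alpha_j$ and, by (\ref{saff}), $\varphi_{n-1}/\varphi_n\to\rho$.

Each $\nu_{jk}$ is supported on $K$ by (\ref{carried}). Also $\nu_{kk}\geq0$, $\nu_{kj}=\overline{\nu_{jk}}$, and $\nu_{jk}(\bbC)=\delta_{jk}$. Bessel's inequality, orthogonality, and (\ref{saff}) give, respectively,
\begin{align}
&\sum_{j\in\bbZ}\Big|\int u\,d\nu_{jk}\Big|^2\leq\int|u|^2d\nu_{kk},&&u\text{ continuous},\label{bessel}\\
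&\mcc_{jk}(z)=\alpha_{k+1}\cdots\alpha_j\,z^{k-j-1}+O(z^{k-j-2}),&&j>k,\label{lead}\\
&\mcc_{m,-1}=\rho\,\mcc_{m,0},&&m\geq0.\label{rank}
\end{align}

The key step is the following energy estimate. The exact constant in front of the logarithm is essential.

\begin{lemma}\label{energy}
There is a constant $C$ such that, for all $\nu\in X_\infty$, $k\in\bbZ$, and $0<\epsilon<1$,
\[
\sum_{m\geq1}\int_{\dist(z,K)>\epsilon}\big(|\mcc_{k+m,k}|^2+|\mcc_{k,k-m}|^2\big)\,dA\leq2\pi\log\frac1\epsilon+C.
\]
\end{lemma}

\begin{proof}
Let $v(z)=\log|z|^2$ for $|z|\geq\epsilon$, and $v(z)=\log\epsilon^2+|z|^2/\epsilon^2-1$ for $|z|<\epsilon$. This is a real $C^1$ function with $\partial v=\bar z/\max(|z|,\epsilon)^2$. Put $V_{jk}=v*\nu_{jk}$. Then $V_{kj}=\overline{V_{jk}}$, and $\partial V_{jk}=\mcc_{jk}$ where $\dist(z,K)>\epsilon$.

If $j\neq k$, then $\nu_{jk}(\bbC)=0$, so $V_{jk}=O(|z|^{-1})$ and $\nabla V_{jk}=O(|z|^{-2})$. By Stokes' theorem, the Jacobian $|\partial V_{jk}|^2-|\bar\partial V_{jk}|^2$ has integral zero over $\bbC$. Hence
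\[
\int_{\bbC}|\partial V_{jk}|^2dA=\int_{\bbC}|\bar\partial V_{jk}|^2dA=\int_{\bbC}|\partial V_{kj}|^2dA.
\]
Applying this to the terms $\mcc_{k,k-m}$, we see that the sum in the lemma is at most $\int_{\bbC}\sum_{j\neq k}|\partial V_{jk}|^2dA$.

For $|z|\leq3L$, use (\ref{bessel}) with $u(\zeta)=\partial v(z-\zeta)$. This region contributes at most
\[
\int_{|z|\leq4L}|\partial v|^2dA=2\pi\log\frac{4L}{\epsilon}+\frac\pi2.
\]
For $|z|>3L$, use (\ref{bessel}) with $u(\zeta)=(z-\zeta)^{-1}-z^{-1}$, as we may because $\nu_{jk}(\bbC)=0$. Since $|u|\leq2L|z|^{-2}$, this region contributes a bounded amount.
\end{proof}

We also need some classical estimates for $\psi$. The theorems of Koebe and L\"owner (see \cite[Chapters 1 and 3]{Pom}) give
\begin{equation}\label{koebe}
\dist(\psi(w),K)\geq\tfrac14(|w|-1)|\psi'(w)|,\qquad|\psi'(w)|\geq1-|w|^{-2}.
\end{equation}
Moreover,
\begin{equation}\label{bloch}
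\int_0^{2\pi}\big(\log|\psi'(re^{i\theta})|\big)^2d\theta\leq C\Big(1+\log\frac1{r-1}\Big),\qquad1<r<2.
\end{equation}
This is the simplest of the Bloch function estimates used in Makarov's work on harmonic measure \cite{Mak}. To check it, let $I(r)$ be the mean of $|\log\psi'|^2$ over $|w|=r$. Bieberbach's inequality gives $|\psi''/\psi'|\leq4/(|w|-1)$. Parseval's identity then gives $I''(r)\leq96(r-1)^{-2}$, and two integrations yield (\ref{bloch}).

\begin{prop}\label{rigid}
Let $\bbP$ be a Borel probability measure on $X_\infty$, with expectation $\bbE$. If $\bbE\log\alpha_j\geq0$ for every $j\in\bbZ$, then $\rho=1/\phi_K$ almost surely.
\end{prop}

\begin{proof}
For $j>k$, define
\[
f_{jk}(w)=w^{j-k+1}\psi'(w)\,\mcc_{jk}(\psi(w)),\qquad|w|>1.
\]
By (\ref{lead}), this function is analytic at infinity, with $f_{jk}(\infty)=\alpha_{k+1}\cdots\alpha_j$. By Jensen's inequality, $\bbE f_{jk}(\infty)\geq1$. We will show that the value $1$ already exhausts the energy allowed by Lemma \ref{energy}, so that $f_{jk}$ is close to $1$ for most $j$.

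Fix $k\in\bbZ$ and $\eta\in(0,1)$. Let $\delta>0$ be small, and put $\ell=\log(1/\delta)$ and $W=\{1+\delta<|w|<2\}$. Error terms refer to $\delta\to0$ and may depend on $\eta$. In the Hilbert space of $\ell^2(\mathbb N;\bbC^2)$-valued functions on $X_\infty\times W$, with the measure $\bbP\times dA$, consider
\[
x=\big(w^{-m-1}f_{k+m,k},\ w^{-m-1}f_{k,k-m}\big)_{m\geq1},\qquad e=\big(w^{-m-1},\ w^{-m-1}\big)_{m\geq1}.
\]
A subscript on a norm or inner product will restrict $w$ to that subset of $W$. Distinct powers of $w$ are orthogonal on $W$, so
\begin{equation}\label{xe}
\langle x,e\rangle\geq\|e\|^2=\int_W\frac{2\,dA}{|w|^2(|w|^2-1)}=2\pi\ell+O(1).
\end{equation}

Let $B=\{w\in W:|\psi'(w)|<4\delta^\eta\}$ and $B'=W\setminus B$. By (\ref{koebe}), the distance from $\psi(w)$ to $K$ exceeds $\delta^2/8$ on $W$, and it exceeds $\delta^{1+\eta}$ on $B'$. The change of variables $z=\psi(w)$ and Lemma \ref{energy} give
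\begin{equation}\label{xnorm}
\|x\|^2=O(\ell),\qquad\|x\|_{B'}^2\leq2\pi(1+\eta)\ell+O(1).
\end{equation}
By (\ref{bloch}) and Chebyshev's inequality, $B$ meets each circle $|w|=r$ in a set of angular measure $O(1/\ell)$. Hence $\|e\|_B=O(1)$, and so
\[
\Real\langle x,e\rangle_{B'}\geq\langle x,e\rangle-\|x\|\,\|e\|_B\geq2\pi\ell-O(\sqrt\ell).
\]
Together with (\ref{xe}) and (\ref{xnorm}), this yields
\begin{equation}\label{close}
\|x-e\|_{B'}^2\leq2\pi\eta\ell+O(\sqrt\ell).
\end{equation}

Fix $p\geq0$ and let $d_m$ be the coefficient of $w^{-p}$ in $f_{k+m,k}-1$. Let $y=(\xi_mw^{-m-1-p},0)_{m\geq1}$, where $\xi_m=d_m/|d_m|$, or $\xi_m=0$ if $d_m=0$. Then $|y|\leq|e|$ pointwise, so (\ref{close}) gives
\[
|\langle x-e,y\rangle|\leq\|x-e\|_{B'}\|e\|+\|x-e\|\,\|e\|_B\leq2\pi\sqrt\eta\,\ell+o(\ell).
\]
On the other hand, with $c>0$ depending only on $p$,
\[
\langle x-e,y\rangle=\sum_{m\geq1}\bbE|d_m|\int_W|w|^{-2(m+1+p)}dA\geq c\sum_{m\leq1/\delta}\frac{\bbE|d_m|}{m}.
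\]
Since $\eta$ is arbitrary, we conclude that
\begin{equation}\label{logmean}
\lim_{N\to\infty}\frac1{\log N}\sum_{m\leq N}\frac{\bbE|d_m|}{m}=0.
\end{equation}

Now fix $q\geq0$. Let $D_m$ be the sum of the moduli of the coefficients of $1,w^{-1},\ldots,w^{-q}$ in the two functions $f_{m,0}-1$ and $f_{m,-1}-1$. Applying (\ref{logmean}) with $k=0$, $k=-1$, and $p\leq q$ shows that $\liminf_m\bbE D_m=0$. By Fatou's lemma, $\liminf_mD_m=0$ almost surely. But (\ref{rank}) says that
\[
f_{m,-1}(w)=w\rho(\psi(w))\,f_{m,0}(w)
\]
near infinity, and the first factor does not depend on $m$. Therefore $w\rho(\psi(w))=1+O(w^{-q-1})$ almost surely. This holds for every $q$, so $\rho=1/\phi_K$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Since $\varphi_n/\varphi_{n+1}=a_{n+1}\Phi_n/\Phi_{n+1}$, it follows from (\ref{normal}) that $a_n$ has a positive limit $a$ and that $\Phi_n/\Phi_{n+1}$ converges near infinity. Theorem \ref{monic} now gives (d) and the two displayed limits, with $K=K_\mu$. By (\ref{entries}), $M_{n-j,n}\to c_ja^{-j}=b_j$ for $j\geq0$, so (b) holds as well. Conversely, (b) implies (a) by Theorem \ref{old}. Clearly (d) implies (c).

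Assume (c), and scale so that $\cp(K)=1$. Every $\nu\in X_\infty$ has $\alpha_j\geq1$ for all $j$. Proposition \ref{rigid}, with $\bbP$ the point mass at $\nu$, shows that $\rho=1/\phi_K$. By compactness of $X$, we get $\varphi_{n-1}/\varphi_n\to1/\phi_K$ near infinity. This is (a). The first paragraph then gives $\phi_K=\phi_{K_\mu}$, so $K=K_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Scale so that $\cp(K)=1$. Let $\bbP$ be any weak limit point of the measures $N^{-1}\sum_{n=1}^N\delta_{\nu^{(n)}}$ on $X$. It is carried by $X_\infty$. By hypothesis $N^{-1}\sum_{n=1}^N\log a_n\to0$, so $\bbE\log(\alpha_j+t)\geq0$ for every $t>0$ and every $j$. Letting $t\downarrow0$ gives $\bbE\log\alpha_j\geq0$, and Proposition \ref{rigid} applies. The function $\sup_{|z|\geq3L}|\rho-1/\phi_K|$ is continuous on the closure of $\{\nu^{(n)}\}$. Since $\bbP$ was an arbitrary limit point,
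\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\ \sup_{|z|\geq3L}\left|\frac{\varphi_{n-1}(z)}{\varphi_n(z)}-\frac1{\phi_K(z)}\right|=0.
\]
This implies convergence along a set of density one.
\end{proof}

\section{Measures on General Regions}\label{regions}

Thanks to Theorem \ref{main}, ratio asymptotics follow from a lower bound for $a_n$. Such a bound can be obtained from a single test polynomial. The role of decay of $\varphi_n$ inside the region is modeled on the lemniscate case in \cite{SimLem}.

\begin{proof}[Proof of Corollary \ref{bergman}]
Let $E$ be the polynomial convex hull of a nondegenerate continuum contained in $G$. Since $\partial E\subset G$, we can choose $1<s<t$ so that the level curves $\Gamma_s=\{|\phi_E|=s\}$ and $\Gamma_t=\{|\phi_E|=t\}$ lie in $G$. Let $q_n$ be the polynomial part of $\varphi_n/\phi_E$ at infinity. It has degree $n-1$ and leading coefficient $\kappa_n\cp(E)$, so
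\[
\|q_n\|_{L^2(\mu)}\geq\frac{\kappa_n\cp(E)}{\kappa_{n-1}}=\frac{\cp(E)}{a_n}.
\]
For $z$ outside $\Gamma_s$, Cauchy's formula gives
\[
q_n(z)=\frac{\varphi_n(z)}{\phi_E(z)}+\frac1{2\pi i}\int_{\Gamma_s}\frac{\varphi_n(\zeta)\,d\zeta}{\phi_E(\zeta)(\zeta-z)}.
\]
Hence $|q_n|\leq|\varphi_n|+o(1)$ uniformly on and outside $\Gamma_t$. In particular $q_n\to0$ uniformly on $\Gamma_t$, and so also inside $\Gamma_t$. Therefore $\|q_n\|_{L^2(\mu)}\leq1+o(1)$, and $\liminf a_n\geq\cp(E)$.

Because $G$ is open and connected, we can choose increasing sets $E$ of this kind so that $\sup_{z\in G}\dist(z,E)\to0$. By (\ref{koebe}), after scaling,
\[
\dist(\psi_E(w),E)\geq\tfrac14\cp(E)(|w|-1)(1-|w|^{-2}).
\]
So for any $r>1$, the curve $\{|\phi_E|=r\}$ eventually encloses $\overline G$, and then $\cp(K)\leq r\cp(E)$. Thus $\liminf a_n\geq\cp(K)$, which is condition (c) of Theorem \ref{main}.

If $\mu$ is area measure on $G$, the mean value inequality gives
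\[
\sum_{n\geq0}|\varphi_n(z)|^2\leq\frac1{\pi\dist(z,\partial G)^2},\qquad z\in G.
\]
By Montel's theorem, $\varphi_n\to0$ locally uniformly in $G$.
\end{proof}

\noindent\textit{Remark.} The last step only uses the local boundedness of $\sum|\varphi_n|^2$ in $G$. So the corollary applies to any $\mu$ with $S'\subseteq K$ that dominates $w\,dA$ for some positive continuous function $w$ on $G$.

\section{Measures with Infinite Discrete Part}\label{mass}

For a measure $\tau$, let $h_n(\tau)$ be the minimum of $\|P\|^2_{L^2(\tau)}$ over monic polynomials $P$ of degree $n$. Thus $a_n^2=h_n(\mu)/h_{n-1}(\mu)$. If $\tau$ has at least $n+1$ points in its support, then $h_n(\tau)$ and the minimizer depend continuously on the moments $\int z^j\bar z^kd\tau$.

\subsection{Every Continuum Occurs}

Let $K$ be a full continuum. We may assume $\cp(K)=1$, and we write $\psi=\psi_K$. We will place finitely many atoms on each of a sequence of level curves that shrink slowly to $K$. Put
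\[
r_k=\exp(k^{-1/4}),\qquad m_k=k^{-2},\qquad k\geq1.
\]
Positive integers $N_k$ will be chosen inductively. Let $Z_k=\{w:w^{N_k}=r_k^{N_k}\}$. Let $\omega_k$ and $\sigma_k$ be the images under $\psi$ of the uniform probability measures on $\{|w|=r_k\}$ and on $Z_k$. Define
\[
Q_k(z)=\prod_{w\in Z_k}\frac{z-\psi(w)}{r_k},\qquad\Pi_k=Q_1\cdots Q_k,\qquad s_k=\deg\Pi_k,
\]
with $\Pi_0=1$, and
\[
\mu_k=\sum_{l\leq k}m_l|\Pi_{l-1}|^{-2}\sigma_l+|\Pi_k|^{-2}\sum_{l>k}m_l\omega_l.
\]

Let $E_k$ be the closed region bounded by $\psi(\{|w|=r_{k+1}\})$, and fix $r'\in(r_{k+1},r_k)$. For $z\in E_k$, the function $\log((\psi(w)-z)/w)$ is analytic and uniformly bounded for $|w|\geq r'$, and it vanishes at infinity. Its sum over $Z_k$ involves only the coefficients of $w^{-N_k},w^{-2N_k},\ldots$. Therefore
\begin{equation}\label{flat}
|Q_k|\to1\quad\text{uniformly on }E_k\text{ as }N_k\to\infty.
\end{equation}
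In particular, $\mu_k\to\mu_{k-1}$ weakly as $N_k\to\infty$.

\begin{lemma}\label{stage}
There is a sequence $\epsilon_k\to0$ with the following property. Given $N_1,\ldots,N_{k-1}$, there is an integer $J_k\geq1$ such that
\[
h_{n+1}(\mu_k)\geq e^{-\epsilon_k}h_n(\mu_k)\qquad\text{whenever }N_k\geq J_k\text{ and }n\geq s_{k-1}+J_k.
\]
\end{lemma}

\begin{proof}
Abbreviate $r=r_k$, $m=m_k$, $N=N_k$, and $\Pi=\Pi_{k-1}$. Write $n=s_{k-1}+j$ and $j=N+t$, where $t$ may be negative. In this proof, $o(1)$ refers to $\min(j,N)\to\infty$, with $k$ and $N_1,\ldots,N_{k-1}$ fixed.

By (\ref{flat}), we change each $h_n$ only by a factor $1+o(1)$ if we replace $\mu_k$ by
\[
\mu'=\tau+|\Pi|^{-2}\mu'',\qquad\mu''=m\sigma_k+\sum_{l>k}m_l\omega_l.
\]
Here $\tau$ is a fixed measure whose support is the set of zeros of $\Pi$. Up to a factor independent of $n$, the number $h_n(\mu')$ equals the minimum $I_j$ of $\|P\|^2_{L^2(\mu')}$ over polynomials $P$ with $P/\Pi=z^j+O(z^{j-1})$ at infinity. Define
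\[
\lambda_t=\sum_{l>k}m_lr_l^{2t},\qquad\frac1{H_j}=\frac1{mr^{2j}}+\frac1{r^{2N}\lambda_t}.
\]
Since $H_j$ increases with $j$, it suffices to prove that
\begin{equation}\label{twosided}
(1-o(1))H_j\leq I_j\leq(1+\epsilon_k'+o(1))H_j,
\end{equation}
where $\epsilon_k'$ depends only on $k$ and tends to zero.

\vspace{2mm}

\noindent\textit{The lower bound.} Let $P$ be admissible and put $u=P/\Pi$. On a large circle,
\[
1=\frac1{2\pi i}\oint\frac{u(\psi(w))\,dw}{(w^N-r^N)w^{t+1}}.
\]
Shrink the contour to $|w|=r_l$, where $l>k$. The zeros of $\Pi$ give simple poles in $|w|\geq r_{k-1}$, and the poles on $Z_k$ are at most simple. (If $k=1$, the first kind is absent.) Estimating the residues and the remaining integral, we obtain
\[
1\leq Cr_{k-1}^{-j}\|P\|_{L^2(\tau)}+r^{-j}\|u\|_{L^2(\sigma_k)}+(1+o(1))r^{-N}r_l^{-t}\|u\|_{L^2(\omega_l)}.
\]
The constant $C$ does not depend on $P$, $j$, $N$, or $l$, and the $o(1)$ is uniform in $l$. Average over $l>k$ with the weights $m_lr_l^{2t}/\lambda_t$ and apply the Cauchy--Schwarz inequality:
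\[
1\leq\|P\|^2_{L^2(\mu')}\left(C^2r_{k-1}^{-2j}+\frac1{mr^{2j}}+\frac{1+o(1)}{r^{2N}\lambda_t}\right).
\]
Since $r_{k-1}>r$, this gives the first inequality in (\ref{twosided}).

\vspace{2mm}

\noindent\textit{The upper bound.} Let $F_p$ be the Faber polynomials of $\psi$, with $F_0=1$. Grunsky's inequality \cite[Chapter 3]{Pom} gives $\sum_lpl|\beta_{pl}|^2\leq1$. By (\ref{faber}) and the Cauchy--Schwarz inequality,
\[
|F_p(\psi(w))-w^p|^2\leq p\log\frac1{1-|w|^{-2}}.
\]
Writing $w=\phi_K(z)$, we deduce that
\begin{equation}\label{fabererr}
\|F_p-w^p\|^2_{L^2(\mu'')}\leq p\Lambda,\qquad\Lambda=\sum_{l\geq k}m_l\log\frac1{1-r_l^{-2}}\leq\frac{C\log(k+1)}{k}.
\end{equation}
From here on, constants denoted by $C$ are absolute. From the definition of $H_j$,
\[
\frac{\lambda_j}{H_j}\leq\frac{C}{m}\Big(\frac{r_{k+1}}r\Big)^{2j}+\Big(\frac{r_{k+1}}r\Big)^{2N},\qquad H_j\geq\frac12m_{k+1}r_{k+1}^{2j}.
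\]
So both $\lambda_j$ and $j\Lambda$ are $o(1)H_j$. Let $\mathbf 1_k$ be the indicator function of $\supp\sigma_k$. We have shown that
\begin{equation}\label{topterm}
\|F_j-w^j\mathbf 1_k\|^2_{L^2(\mu'')}=o(1)H_j.
\end{equation}

If $t<0$, take $P=\Pi F_j$. The squared norm of $w^j\mathbf 1_k$ in $L^2(\mu'')$ is $mr^{2j}=H_j(1+mr^{2t}/\lambda_t)$. For $t<0$ we have $mr^{2t}/\lambda_t\leq m/\lambda_0\leq C/k$. Together with (\ref{topterm}), this gives the upper bound.

If $t\geq0$, take
\[
P=\Pi\,(F_j-\theta r^NF_t),\qquad\theta=\frac{mr^{2t}}{mr^{2t}+\lambda_t}.
\]
Since $w^j=r^Nw^t$ on $Z_k$,
\[
\|w^j\mathbf 1_k-\theta r^Nw^t\|^2_{L^2(\mu'')}=r^{2N}\big((1-\theta)^2mr^{2t}+\theta^2\lambda_t\big)=r^{2N}\theta\lambda_t=H_j.
\]
Apart from (\ref{topterm}), the only error comes from replacing $F_t$ by $w^t$. By (\ref{fabererr}), its squared norm is at most $\theta^2r^{2N}t\Lambda=H_j\,\theta t\Lambda/\lambda_t$. It remains to show that $\theta t\Lambda/\lambda_t\to0$ as $k\to\infty$, uniformly in $t\geq0$.

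The terms with $k<l\leq2k$ give $\lambda_t\geq(4k)^{-1}\exp(tk^{-1/4})$, so
\[
\frac{t\Lambda}{\lambda_t}\leq Ct\log(k+1)\exp(-tk^{-1/4}).
\]
This tends to zero uniformly for $t\geq k^{1/3}$. For $t<k^{1/3}$ it is at most $Ck^{1/3}\log(k+1)$. In that range, each $l$ with $k<l\leq k+\sqrt k$ satisfies $m_l\geq m/4$ and $r_l^{2t}\geq r^{2t}/2$, so $\theta\leq Ck^{-1/2}$. Hence $\theta t\Lambda/\lambda_t\leq Ck^{-1/6}\log(k+1)$. This completes the proof of (\ref{twosided}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
Suppose $N_1,\ldots,N_{k-1}$ have been chosen. Put $n_k=s_{k-1}+J_k$, and note that this does not depend on $N_k$. Using (\ref{flat}), choose $N_k\geq J_k$ so large that
\[
\big|\log|Q_k|\big|\leq2^{-k}\ \text{ on }E_k,\qquad\left|\log\frac{h_n(\mu_k)}{h_n(\mu_{k-1})}\right|\leq2^{-k}\ \text{ for }n\leq n_k.
\]
Then $n_{k+1}>n_k$. The first condition shows that $\mu_k$ converges in total variation to the finite measure
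\[
\mu=\sum_{l\geq1}m_l|\Pi_{l-1}|^{-2}\sigma_l,
\]
whose atoms accumulate only on $K$. The second shows that $|\log(h_n(\mu)/h_n(\mu_k))|\leq2^{-k}$ for $n\leq n_{k+1}$. By Lemma \ref{stage},
\[
\frac{h_{n+1}(\mu)}{h_n(\mu)}\geq\exp(-\epsilon_k-2^{1-k}),\qquad n_k\leq n<n_{k+1}.
\]
Thus $\liminf a_n\geq1=\cp(K)$, and condition (c) of Theorem \ref{main} holds.
\end{proof}

\subsection{Monic Ratio Asymptotics without Weak Convergence}\label{example}

We now construct a measure for which $\Phi_n/\Phi_{n+1}\to1/z$ near infinity, while $|\varphi_n|^2d\mu$ has two different weak limit points. The notation of the previous subsection is reused with new meanings.

\vspace{2mm}

\noindent\textbf{Example.} Let $r_k=1$ for odd $k$ and $r_k=2$ for even $k$. Choose $\zeta_k$ with $|\zeta_k|=r_k^k$ so that the polynomials $z^k-\zeta_k$ have pairwise disjoint sets of zeros. Let $\sigma_k$ be the uniform probability measure on the zeros of $z^k-\zeta_k$. Put
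\[
\Pi_k=\prod_{l\leq k}(z^l-\zeta_l),\qquad s_k=\deg\Pi_k,\qquad\mu_k=\sum_{l\leq k}\eta_l|\Pi_{l-1}|^{-2}\sigma_l,
\]
where the $\eta_l>0$ are to be chosen.

Fix $\eta_1,\ldots,\eta_{k-1}$ and let $\eta_k\to0$. For $n<s_{k-1}$, the polynomial $\varphi_n(\cdot;\mu_k)$ tends to $\varphi_n(\cdot;\mu_{k-1})$. Now let $n=s_{k-1}+j$ with $0\leq j<k$. Testing with $\Pi_{k-1}z^j$ gives $h_n(\mu_k)\leq\eta_kr_k^{2j}$. So $\Phi_n(\cdot;\mu_k)$ tends to zero at the zeros of $\Pi_{k-1}$ and stays bounded on $\supp\sigma_k$. Its coefficients are therefore bounded. Any limit point has the form $\Pi_{k-1}q$, where $q$ is monic of degree $j$ and $\|q\|_{L^2(\sigma_k)}\leq r_k^j$. This forces $q=z^j$. Consequently
\[
\Phi_n(\cdot;\mu_k)\to\Pi_{k-1}z^j,\qquad\frac{h_n(\mu_k)}{\eta_k}\to r_k^{2j},\qquad|\varphi_n(\cdot;\mu_k)|^2d\mu_k\to d\sigma_k,
\]
the last in total variation.

Each stage involves finitely many values of $n$. So if we choose the $\eta_k$ successively and small enough, the limit $\mu$ of the $\mu_k$ is a finite measure with the following property. For $n=s_{k-1}+j$ with $0\leq j<k$,
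\[
\sup_{|z|\geq3}\left|\frac{\Phi_n(z;\mu)}{\Pi_{k-1}(z)z^j}-1\right|\leq\frac1k,\qquad\big\||\varphi_n(\cdot;\mu)|^2\mu-\sigma_k\big\|\leq\frac1k.
\]
The ratio of two consecutive polynomials in the sequence $\Pi_{k-1}z^j$ is either $1/z$ or $z^{k-1}/(z^k-\zeta_k)$. Hence $\Phi_n/\Phi_{n+1}\to1/z$ for $|z|\geq3$. However, the normalized arc-length measures on $|z|=1$ and on $|z|=2$ are both weak asymptotic measures. In agreement with Theorem \ref{monic}, the set $K_\mu$ is the closed disk of radius $2$.

\end{document}
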